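\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,mathrsfs}
\numberwithin{equation}{section}

\title[The Fermionic Signature Operator in Space-Times with Horizons]
{The Fermionic Signature Operator and the \\ Hadamard Condition in Space-Times with Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\spin}[2]{\mathopen{\prec} #1 \,|\, #2 \mathclose{\succ}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\Sav}{\mathscr{S}_{\mathrm{av}}}
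\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Fl}{\mathfrak{F}}
\newcommand{\WFP}{W_{\mathrm{FP}}}
\newcommand{\mt}{\widetilde{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
The fermionic projector state of the Dirac field of mass~$m>0$ is analyzed in four-dimensional
space-times with horizons, without assuming any symmetry.
It is shown that this state is never of Hadamard form if the space-time has an edge,
whatever the regularity of its boundary.
To every light ray crossing two horizons we associate an acceleration. We prove that the
Hadamard condition holds along the ray if this acceleration is smaller than~$2m$, and that it fails if it is larger.
In Rindler space-time, the state is Hadamard precisely at distances greater than~$1/(2m)$ from the edge,
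and the thermal states formed with the fermionic signature operator are nowhere Hadamard.
Averaging the operator over the helicity on the horizons removes the obstruction.
This gives a distinguished Hadamard state in small double cones of every globally hyperbolic space-time,
and it recovers the Fulling-Rindler vacuum and the Unruh state in four dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A horizon changes what an observer calls the vacuum. In the Rindler wedge, the state which is empty
for uniformly accelerated observers is the Fulling-Rindler vacuum~\cite{fulling}, whereas the Minkowski vacuum
appears to them as a heat bath~\cite{unruh, BW}. Both statements refer to the boost symmetry of the wedge,
and one would like to have counterparts of these states for horizons without symmetry.
Any candidate should be a {\em{Hadamard state}}~\cite{radzikowski, SV}, because the renormalization of
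the energy-momentum tensor and of other Wick polynomials relies on this property.

For the massive Dirac field, a candidate is provided by the {\em{fermionic signature operator}}~$\Sig$ of
Finster and Reintjes~\cite{finite, infinite}. This operator represents the space-time integral of the spin scalar product of
two solutions. Filling its negative spectral subspace gives the {\em{fermionic projector (FP) state}}.
The FP state is known to be Hadamard in several space-times without boundary~\cite{infinite, hadamard, planewave}.
Fewster and Lang~\cite{FL} showed that it is generically not Hadamard in an ultrastatic slab, whose boundary is spacelike,
and that a smooth cutoff in time cures this defect (for the analogous bosonic Sorkin-Johnston state
see~\cite{FV, BF, ZY}, and for a survey~\cite{art}).

The study of horizons was begun by Finster, Murro and R\"oken~\cite{rindler}. They proved that in two-dimensional
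Rindler space-time, $\Sig$ is a multiple of the Rindler Hamiltonian, so that
the Fulling-Rindler vacuum and the Unruh state are functions of~$\Sig$. In four dimensions they found different states,
whose physical properties were left open. They also stated the conjecture that the FP state is Hadamard
whenever the boundaries and asymptotic ends of space-time are smooth enough, and they named the absence of a
spectral gap as the main obstacle to a proof for perturbations of the wedge.
Later work on horizons~\cite{DM, schwarzschild, desitter, RN} concerns variants of~$\Sig$ defined with
an integration over the mass, and its explicit results rely on the symmetries of the space-time.

In the present paper we examine the conjecture for the operator of~\cite{finite, rindler} in four dimensions,
with no symmetry assumption. The answer is negative in great generality. The FP state is
{\em{never}} Hadamard if space-time has an edge, and the same is true for every state given by a non-increasing function of~$\Sig$
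(see Theorem~\ref{thmnogo} below). This applies to wedges, to double cones, and to the Cauchy development of any
open, non-dense part of a spacelike Cauchy surface, as long as the construction of~\cite{rindler} can be carried out.
Nothing is assumed about the regularity or the causal character of the boundary.

If the boundary consists of horizons, the failure can be located precisely.
Consider a light ray~$\ell$ with tangent~$p$ which crosses a past horizon and, after affine time~$L$, a future horizon.
Let~$n_\pm$ be the generators of the two horizons, normalized by~$g(p,n_\pm)=1$ and parallel transported along~$\ell$.
The quantity
\[ \kappa(\ell) = \frac{\sqrt{2\, g(n_-, n_+)}}{L} \]
has the dimension of an acceleration. We prove that the FP state satisfies the Hadamard condition
along~$\ell$ if~$\kappa(\ell)<2m$, and that it violates it if~$\kappa(\ell)>2m$. In the second case the state
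is not even locally normal to a Hadamard state (see Theorem~\ref{thmray}).
This settles the status of the four-dimensional states of~\cite{rindler}. The FP state is Hadamard exactly outside a layer
of thickness~$1/(2m)$ along the horizon, and the thermal states are nowhere Hadamard (see Theorem~\ref{thmrindler}).
Thus the FP state is Hadamard precisely for those static observers whose acceleration is below~$2m$, a value which
happens to be Caianiello's maximal acceleration~\cite{caianiello}.
The same holds in the static patch of de Sitter space-time (see Corollary~\ref{cords}).

The obstruction is a spin effect which is absent in two dimensions, and it can be removed.
Each horizon carries a natural helicity operator, known for null planes from light-front quantization~\cite{KS, melosh}.
Averaging~$\Sig$ with these operators gives, with no cutoff and no free parameter, a pure Hadamard state
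in every relatively compact space-time whose light rays all cross two horizons (see Theorem~\ref{thmav}).
In Rindler space-time it gives the Fulling-Rindler vacuum and a covariant formula for the Unruh state
(see Theorem~\ref{thmunruh}). Hadamard states have been obtained from null boundaries before by a different method,
namely by prescribing a state on the boundary (see for example~\cite{DPP, GW}).

The proofs need no spectral gap. The negative result rests on a WKB version of the Gordon decomposition.
For the positive results we use Gaussian beams~\cite{ralston}. Since a null boundary does not reflect,
the operator~$\Sig/h$ maps a beam of frequency~$1/h$ to another beam along the same ray. A quadratic polynomial in~$\Sig/h$
gains a factor~$|h|^{1/2}$ on all such beams. Iterating this fact localizes their spectral measures
to infinite order in~$h$. The criterion does not cover the borderline case~$\kappa=2m$, nor rays which are trapped,
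escape to infinity or leave through a singular point of a horizon. In our examples these cases either do not occur or are treated directly.

\section{Preliminaries}
Our notation follows~\cite{finite, rindler}. Let~$(\scrM, g)$ be a connected, globally hyperbolic spin manifold
of dimension four and signature~$(+,-,-,-)$. Vectors and covectors are identified with the metric.
The spinor bundle~$S\scrM$ carries the indefinite {\em{spin scalar product}}~$\spin{.}{.}$.
Clifford multiplication~$\slashed{u} = \gamma^j u_j$ by a real vector is symmetric, and~$\spin{\psi}{\slashed{u} \psi} \geq 0$
if~$u$ is causal and future-directed. The chirality operator~$\gamma^5$ is parallel and anti-symmetric,
has square one, and anti-commutes with every~$\slashed{u}$.
We consider the Dirac equation
\[ (\Dir - m)\, \psi = 0 \qquad \text{with} \qquad \Dir = i \gamma^j \nabla_j \quad \text{and} \quad m>0 \:. \]
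Smooth solutions of spatially compact support have the scalar product
\[ (\psi | \phi) = 2 \pi \int_\scrN \spin{\psi}{\slashed{\nu} \phi}\: d\mu_\scrN \:, \]
where~$\scrN$ is any spacelike Cauchy surface with future-directed normal~$\nu$.
Let~$s_m^\wedge$ and~$s_m^\vee$ be the retarded and advanced Green's operators, and
let~$k_m = (s_m^\vee - s_m^\wedge)/(2 \pi i)$. The divergence theorem gives
\beq \label{kdual}
(\psi \,|\, k_m f) = \int_\scrM \spin{\psi}{f}\: d\mu \qquad \text{for all~$f \in C^\infty_0(\scrM, S\scrM)$}\:.
\eeq
By the energy estimate, the $L^2$-norm of a solution~$\psi$ on a compact set is bounded by a multiple of~$\|\psi\|$.
Hence~$\|k_m f\| \leq C \|f\|_{L^2}$ for~$f$ supported in a fixed compact set.

The space-time to be studied is a non-empty, open and causally convex subset~$\scrR \subset \scrM$.
Thus~$J^\pm(\scrR) = I^\pm(\scrR)$ and~$\scrR = I^+(\scrR) \cap I^-(\scrR)$. It is globally hyperbolic.
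We identify its smooth, spatially compact solutions with
\[ \D := k_m \,C^\infty_0(\scrR, S\scrR) \:, \]
so that they are defined on all of~$\scrM$. The completion of~$\D$ is denoted by~$\Hil$.
We assume throughout that for every smooth, spatially compact solution~$\Phi$ in~$\scrM$,
\beq \label{finite}
\int_\scrR \big| \spin{\psi}{\Phi} \big| \: d\mu \leq c(\Phi)\, \|\psi\| \qquad \text{for all~$\psi \in \D$}\:.
\eeq
This is the estimate on which the construction in~\cite[Section~4]{rindler} is based. It holds automatically
if~$\scrR$ is relatively compact. The {\em{fermionic signature operator}} is the symmetric operator~$\Sig : \D \rightarrow \Hil$ with
\[ (\psi \,|\, \Sig \phi) = \int_\scrR \spin{\psi}{\phi}\: d\mu \qquad \text{for all~$\psi, \phi \in \D$}\:. \]
It is bounded if~$\scrR$ is relatively compact. In general, functions of~$\Sig$ are formed with a self-adjoint extension,
which we denote by the same symbol. Our results hold for every such extension.

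An operator~$0 \leq W \leq 1$ on~$\Hil$ defines a quasi-free state in which a unit vector~$\phi$ is occupied
with probability~$(\phi | W \phi)$. This state is pure if~$W$ is a projection~\cite{araki}.
The FP state and the thermal states of~\cite[Section~11]{rindler} correspond to
\[ \WFP = \chi_{(-\infty, 0)}(\Sig) \qquad \text{and} \qquad W(\beta) = \frac{1}{1+e^{\beta m \pi \Sig}} \quad (\beta>0)\:. \]

We finally recall the Hadamard condition. If~$A$ is a bounded operator on~$\Hil$, then~$A k_m$ is an $\Hil$-valued
distribution on~$\scrR$. A non-zero covector~$(x,p)$ lies outside the wave front set~$\WF(A k_m)$ if, in a chart,
the norm~$\|A k_m (e^{-i q_j x^j} f)\|$ decays rapidly for~$q$ in a conic neighborhood of~$p$, for all~$f$ supported in
a neighborhood of~$x$. Because of the Dirac equation, this set contains only null covectors.
\begin{Def}
The {\bf{defect set}}~$Z(W)$ consists of all future-directed null covectors~$(x,p)$ over~$\scrR$ for which
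\[ (x,p) \in \WF \big( \sqrt{W}\, k_m \big) \qquad \text{or} \qquad (x,-p) \in \WF \big( \sqrt{1-W}\, k_m \big) \:. \]
The state is {\bf{Hadamard at~$x$}} if~$Z(W)$ contains no covector at~$x$. It is {\bf{Hadamard}} if~$Z(W)$ is empty.
\end{Def} \noindent
This is the microlocal spectrum condition~\cite{radzikowski, SV}, written with Hilbert space valued distributions as in~\cite{SVW}.
Indeed, by the Schwarz inequality it says that the two-point distributions~$(k_m f | W k_m f')$ and~$(k_m f | (1-W) k_m f')$
are singular only at negative and positive frequencies, respectively. As their sum is the kernel of~$k_m$,
their wave front sets are then the two halves of the wave front set of~$k_m$.
Note that~$Z(W)$ is closed and conic, so that the points at which a state is Hadamard form an open set.

\section{From Asymptotic to Exact Solutions}
We shall test~$\Sig$ on waves of high frequency. In what follows, $h$ is a real parameter of fixed sign which tends to zero.
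Positive and negative~$h$ will describe positive and negative frequencies. We write~$O(h^\infty)$ for
terms which are~$O(|h|^N)$ for every~$N$.

Let~$\vartheta$ be a real or complex phase function and~$p = \nabla \vartheta$. We set
\[ D_\pm := \slashed{p} + h\, (\Dir \pm m) \:, \qquad \Lop := 2 i \nabla_p + i \diver p + h\, (\Dir^2 - m^2) \:. \]
The anti-commutation relations give
\beq \label{conj}
h\,(\Dir \pm m) \big( e^{-i \vartheta/h} a \big) = e^{-i \vartheta/h} D_\pm a \:, \qquad
D_- D_+ = D_+ D_- = g(p,p) + h \Lop \:.
\eeq
These formulas produce approximate solutions near a light ray. The next lemma turns them into vectors of~$\D$.

\begin{Def} \label{deftube}
A {\bf{tube}} is an open set~$T \subset \scrM$ with coordinates~$(s,y) \in I \times U$, where~$I$ is an interval and~$U \subset \R^3$,
together with numbers~$s_-<s_+$ in~$I$ such that neither~$J^+(\{s \geq s_+\})$ nor~$J^-(\{s \leq s_-\})$ meets~$\scrR$.

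An {\bf{asymptotic solution}} is a locally bounded family of smooth spinors~$v_h$ on~$T$ which vanish for~$y$ outside a fixed compact
subset of~$U$ and satisfy~$(\Dir-m) v_h = O(h^\infty)$ in~$C^\infty(T)$.
A {\bf{step function}} for~$v_h$ is a smooth function~$\eta$, defined near the supports of the~$v_h$, with~$\eta=0$ for~$s \leq s_-$ and~$\eta=1$
for~$s \geq s_+$, such that~$[\Dir, \eta]\, v_h$ is supported in a fixed compact subset of~$\scrR$.
\end{Def}

\begin{Lemma} \label{lemmaexact}
Let~$v_h$ be an asymptotic solution, extended by zero outside~$T$, and let~$\eta$ be a step function. Then the solution
\beq \label{phidef}
\phi_h := -2 \pi i\, k_m \big( [\Dir, \eta]\, v_h \big) \in \D
\eeq
satisfies~$\phi_h = v_h + O(h^\infty)$ uniformly on compact subsets of~$\overline{\scrR}$. Moreover,
\beq \label{Sv}
(\psi \,|\, \Sig \phi_h) = \int_{\scrR \cap T} \spin{\psi}{v_h}\: d\mu + O(h^\infty)\, \|\psi\| \qquad \text{for all~$\psi \in \D$}\:.
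\eeq
\end{Lemma}
\begin{proof}
Choose~$\zeta \in C^\infty_0(I)$ equal to one near~$[s_-, s_+]$. Then
\[ (\Dir - m)(\zeta \eta\, v_h) = [\Dir, \eta]\, v_h + \eta\, [\Dir, \zeta]\, v_h + r_+ \:, \]
where~$r_+ = O(h^\infty)$ is supported in a fixed compact set~$K$. We apply~$s_m^\wedge$.
The second term on the right is supported in~$\{s \geq s_+\}$ and therefore does not contribute in~$\scrR$.
Treating~$\zeta (1-\eta) v_h$ in the same way with~$s_m^\vee$ and adding, we obtain
\[ v_h = \phi_h + s_m^\wedge r_+ + s_m^\vee r_- \qquad \text{on~$\overline{\scrR}$}\:. \]
This proves the first claim.

For smooth~$r$ supported in~$K$, let~$N(r)$ be the supremum of~$\int_\scrR |\spin{\psi}{s_m^\wedge r}|\, d\mu$
over the unit vectors~$\psi \in \D$. At every point outside the compact set~$J^+(K) \cap J^-(K)$, the spinor~$s_m^\wedge r$
is equal to zero or to~$-2 \pi i\, k_m r$. Hence~$N(r)$ is finite by~\eqref{finite}.
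A finite, lower semi-continuous seminorm on a Fr\'echet space is continuous. Therefore~$N(r_+) = O(h^\infty)$.
The same argument applies to~$s_m^\vee r_-$, giving~\eqref{Sv}.
\end{proof}

\section{Failure of the Hadamard Condition in Space-Times with an Edge}
\begin{Def} \label{defedge}
The space-time~$\scrR$ {\bf{has an edge}} if there is a smoothly embedded, closed, spacelike three-ball~$B \subset \scrM$
which meets~$\overline{\scrR}$ but is not joined to~$\scrR$ by any causal curve.
\end{Def} \noindent
This is the case if~$\scrR$ has a Cauchy surface which is an open, non-dense subset of a spacelike Cauchy surface~$\scrN$ of~$\scrM$,
because one can take a ball in~$\scrN$ which touches this subset from outside. It is also the case for wedges and small double cones,
where~$B$ is attached from outside to the surface in which the two horizons meet.

\begin{Thm} \label{thmnogo}
Assume that~$\scrR$ has an edge, or that~$\scrR$ is a bounded subset of Minkowski space.
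Then there is no non-increasing function~$F : \R \rightarrow [0,1]$ for which the state defined by~$W=F(\Sig)$ is Hadamard.
In particular, neither the FP state nor any of the states~$W(\beta)$ is Hadamard.
\end{Thm}

We first derive a necessary condition. Let~$T$ be a tube, and let~$\vartheta$ be a real function on~$T$ such
that~$p = \nabla \vartheta = \partial_s$ is null and future-directed. Thus the lines~$y=\text{const}$ are light rays.
Given a smooth spinor~$u$ with~$(2 \nabla_p + \diver p)\, u = 0$, we define a vector field~$Y$ and a function~$c$ by
\[ Y^j = \re \spin{u}{i \slashed{p} \gamma^j u} \:, \qquad c = 2 \re \spin{\slashed{p} u}{(\Dir+m) u} \:. \]
Note that~$g(p,Y)=0$. Regarding functions of~$y$ as functions on~$T$, we set
\[ \Lambda(w) = \int_{\scrR \cap T} \big( Y^j \partial_j w + c\, w \big)\: d\mu \qquad \text{for~$w \in C^\infty_0(U)$}\:. \]

\begin{Prp} \label{prpnec}
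If~$F$ is non-increasing and~$F(\Sig)$ defines a Hadamard state, then~$\Lambda(w) \geq 0$ for all non-negative~$w \in C^\infty_0(U)$.
\end{Prp}
\begin{proof}
Let~$U_0 \subset U$ be the open set of those~$y$ whose ray meets~$\scrR$. We begin with the case~$w=f^2$ for a real~$f \in C^\infty_0(U_0)$.
Integrating the transport equations along the rays, we obtain spinors~$u_h = f u + O(h)$, supported over~$\supp f$, with~$\Lop u_h = O(h^\infty)$.
By~\eqref{conj}, $v_h := e^{-i \vartheta/h} D_+ u_h$ is an asymptotic solution. Since~$\slashed{p}$ is symmetric and~$\slashed{p}^2=0$,
\begin{align*}
\spin{v_h}{v_h} &= 2 h \re \spin{\slashed{p} f u}{(\Dir+m)(f u)} + O(h^2) \\
&= h\, \big( Y^j \partial_j w + c\, w \big) + O(h^2) \:.
\end{align*}
Each ray meets~$\scrR$ in an interval. A partition of unity therefore gives a smooth function~$\sigma$ on~$U_0$ whose graph lies in~$\scrR$,
and a steep function of~$s-\sigma(y)$ is a step function. Lemma~\ref{lemmaexact} yields solutions~$\phi_h \in \D$ such that~$\phi_h$
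and~$\Sig \phi_h$ are bounded in~$\Hil$ and
\beq \label{expect}
(\phi_h \,|\, \Sig \phi_h) = h\, \Lambda(w) + O(h^2) \:.
\eeq

If~$F \geq 1/2$ on~$(-\infty,0)$, then~$\chi_{(-\infty, 0)}(\Sig) \leq 2 W$, and we choose~$h>0$.
Otherwise~$F \leq 1/2$ on~$(0, \infty)$, so that~$\chi_{(0, \infty)}(\Sig) \leq 2 (1-W)$, and we choose~$h<0$.
The test function in~\eqref{phidef} is supported in~$\scrR$ and oscillates like~$e^{-i \vartheta/h}$.
In both cases, the Hadamard condition thus shows that~$E \phi_h = O(h^\infty)$ for~$E = \chi_{(-\infty, 0)}(\Sig/h)$. Consequently,
\[ \frac{1}{h}\, (\phi_h \,|\, \Sig \phi_h) \geq \frac{1}{h}\, (E \phi_h \,|\, \Sig \phi_h) = O(h^\infty) \:, \]
and~\eqref{expect} gives~$\Lambda(f^2) \geq 0$.

It remains to show that the rays which miss~$\scrR$ do not contribute. The boundary of~$\scrR$ is contained in the
achronal Lipschitz hypersurfaces~$\partial I^+(\scrR)$ and~$\partial I^-(\scrR)$. Hence~$\scrR$ has locally finite perimeter.
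By the structure theorem for such sets~\cite[Section~3.5]{AFP}, the derivative of~$\chi_\scrR$ has the form~$\nu\, d\varsigma$,
where~$\varsigma$ is a Radon measure and, almost everywhere, $\nu$ is a conormal of one of these hypersurfaces.
In particular, $\nu$ is causal. Integrating by parts,
\[ \Lambda(w) = -\int_T w\, \nu(Y)\: d\varsigma + \int_{\scrR \cap T} (c - \diver Y)\, w\: d\mu \:. \]
Thus~$\Lambda$ is a signed Radon measure on~$U$. By the first part of the proof, it is non-negative on~$U_0$.

The total variation of the measure~$\partial_s \chi_\scrR$ is the integral over~$y$ of the variations of~$\chi_\scrR(.,y)$
(see~\cite[Section~3.11]{AFP}). For~$y \notin U_0$, the latter function vanishes identically.
Therefore~$\nu(p)=0$ holds $\varsigma$-almost everywhere on~$I \times (U \setminus U_0)$. A causal covector which annihilates the null
vector~$p$ is a multiple of~$p$, and so it annihilates~$Y$ as well. We conclude that the measure~$\Lambda$ vanishes on~$U \setminus U_0$.
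\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnogo}]
We construct a function~$w \geq 0$ with~$\Lambda(w)<0$. We use the following observation. If~$e$ is spacelike and orthogonal to~$p$,
then~$u \mapsto \spin{u}{i \slashed{p} \slashed{e} u}$ is a non-zero Hermitian form which changes sign
under~$u \mapsto \gamma^5 u$. Hence at a given point, $u$ can be chosen such that~$g(Y,e)>0$.

If~$\scrR$ is a bounded subset of Minkowski space, we take~$\vartheta = t-x^3$, a tube containing~$\overline{\scrR}$,
and a constant spinor~$u$ with~$Y^1>0$. We choose~$w$ equal to~$e^{-\lambda x^1}$ on~$\scrR$. Then~$\Lambda(w)<0$ for large~$\lambda$.

Now let~$B$ be as in Definition~\ref{defedge} and~$q \in B \cap \overline{\scrR}$. All points near an interior point of~$B$
are causally related to~$B$, so that~$q \in \partial B$. We extend~$B$ slightly to a spacelike hypersurface with coordinates~$y$
in which~$B$ is round. Let~$\{b \leq 0\}$, with~$b(y) = |y-y_0|^2 - r^2$, be a smaller ball in~$B$ which is tangent to~$\partial B$ at~$q$.
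Near~$q$ we solve the eikonal equation~$g(\nabla \vartheta, \nabla \vartheta)=0$ in such a way that~$p$ is future-directed
and~$p(q)$ is not orthogonal to~$\partial B$. The flow of~$p$, starting on the hypersurface, gives coordinates~$(s,y)$.
At~$q$, the vector~$\nabla b$ is non-zero and orthogonal to both~$p$ and~$\partial B$. It is thus not a multiple of~$p$, and hence it is spacelike.
We can therefore arrange that
\[ Y^j \partial_j b \geq 1 \quad \text{and} \quad |c| \leq C \qquad \text{on~$T = (-2 \varepsilon, 2 \varepsilon) \times U$} \:, \]
where~$U$ is a neighborhood of~$q$. A null geodesic which leaves~$\partial B$ in a non-orthogonal direction
immediately enters~$I^\pm(\partial B)$ (see~\cite[Chapter~10]{oneill}). After shrinking~$U$, we thus have~$\{\pm s \geq \varepsilon\} \subset I^\pm(B)$.
Since~$I^\pm(B)$ does not meet~$\scrR$, the set~$T$ is a tube with~$s_\pm = \pm \varepsilon$.

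Let~$\beta \in C^\infty_0(U)$ be non-negative and equal to one near~$q$. For~$\delta>0$ we set
\[ w = \beta\, \exp \Big( -\frac{1}{\delta-b} \Big) \quad \text{if~$b<\delta$}\:, \qquad w=0 \quad \text{otherwise}\:. \]
The rays through~$B$ miss~$\scrR$, and the set~$\{b \leq \delta\} \setminus B$ shrinks to~$q$ as~$\delta \searrow 0$.
For small~$\delta$, it follows that~$\beta=1$ and~$b>0$ on~$\scrR \cap T \cap \{b<\delta\}$. Hence
\[ Y^j \partial_j w + c\, w \leq \big( C - \delta^{-2} \big)\, w \qquad \text{on~$\scrR \cap T$}\:. \]
Moreover, $w$ is positive near~$q \in \overline{\scrR}$. Thus~$\Lambda(w)<0$ for small~$\delta$, and Proposition~\ref{prpnec} gives the result.
\end{proof}
In two dimensions, a vector orthogonal to~$p$ is a multiple of~$p$, so that~$Y^j \partial_j w$ vanishes.
This is why the obstruction does not show up in the two-dimensional results of~\cite{rindler}.

\section{Gaussian Beams between Two Horizons} \label{secbeams}
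Our next goal is to find out where the Hadamard condition fails and where it holds.
The {\em{future and past horizons}}~$\partial_\pm \scrR$ are the sets of those points of~$\partial \scrR \cap I^\pm(\scrR)$
near which~$\partial \scrR$ is a smooth null hypersurface.

\begin{Def} \label{defregular}
A future-directed, affinely parametrized null geodesic~$\ell : (0,L) \rightarrow \scrR$ is a {\bf{regular ray}}
if it extends to~$[0,L]$ and meets~$\partial_- \scrR$ at~$\ell(0)$ and~$\partial_+ \scrR$ at~$\ell(L)$, both times transversally.
Let~$n_-$ and~$n_+$ be the parallel vector fields along~$\ell$ which satisfy~$g(\dot{\ell}, n_\pm)=1$ and are normal to the horizon
at~$\ell(0)$ and~$\ell(L)$, respectively. The {\bf{acceleration}} of the ray is
\[ \kappa(\ell) := \frac{\sqrt{2\, g(n_-, n_+)}}{L} \:. \]
\end{Def} \noindent
The vectors~$n_\pm$ are null and future-directed, so that~$g(n_-, n_+) \geq 0$. The acceleration does not change if the
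affine parameter is rescaled. Regular rays form an open set, on which~$\kappa$ is continuous.

An important example is a {\em{small double cone}}, i.e.\ a set~$I^+(q_-) \cap I^-(q_+)$ for which~$J^+(q_-) \cap J^-(q_+)$ lies in
a geodesically convex neighborhood. Here all rays are regular. Indeed, every ray ends on the past light cone of~$q_+$.
If it hit the vertex or were tangent to the cone, it would be a generator, and generators do not meet~$I^-(q_+)$.
The same applies in the past.

Let~$\ell$ be a regular ray, and let~$\scrN$ be a spacelike Cauchy surface of~$\scrM$ through a given point~$\ell(s_0) \in \scrR$.
By transversality, there are coordinates~$(s,y)$ near~$\ell([0,L])$ in which~$\ell(s) = (s,0)$,
the two horizons are~$\{s=s_\pm\}$ with~$s_-=0$ and~$s_+=L$, and~$\scrN = \{s=s_0\}$.
On~$\scrN$, the coordinates~$y$ may be any given coordinates centered at~$\ell(s_0)$.
In a small coordinate neighborhood~$T$ we have~$\scrR \cap T = \{0<s<L\}$.
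The two ends of~$T$ lie in~$I^\pm(\scrR) \setminus \scrR$. By causal convexity, $T$ is therefore a tube.
The vector field~$n := \nabla s$ is null on both horizons and agrees with~$n_\pm$ at~$\ell(s_\pm)$.

We use the standard phase function of a Gaussian beam~\cite{ralston}. It exists along every compact segment of a null geodesic,
regardless of conjugate points. It is a smooth complex function~$\vartheta$ such that~$p = \nabla \vartheta$ equals~$\dot{\ell}$ on~$\ell$,
the function~$g(p,p)$ vanishes to infinite order on~$\ell$, and
\beq \label{gauss}
\big| e^{-i \vartheta/h} \big| \leq e^{-c |y|^2/|h|} \:, \qquad
e^{-i \vartheta/h} \big|_\scrN = \exp \Big( -\frac{i\, \xi \cdot y}{h} - \frac{|y|^2}{2 |h|} \Big) \:.
\eeq
Here~$c>0$, and~$\xi$ is the restriction of the covector~$\dot{\ell}(s_0)$ to~$\scrN$. The phase depends on~$h$ only through its sign.

After choosing a spin frame, we consider formal series~$a = \sum a_{j \alpha}(s)\, h^j y^\alpha$ with~$j \geq 0$ and smooth spinor coefficients.
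The monomial~$h^j y^\alpha$ is given the {\em{weight}}~$2j + |\alpha|$. We denote by~$\A_k$ the space of series
in which all terms have weight at least~$k$. The operators~$D_\pm$ and~$\Lop$ act on~$\A_k$ by Taylor expansion in~$y$.
On these spaces we have~$D_- D_+ = D_+ D_- = h \Lop$ and
\beq \label{Dlead}
D_\pm\, a \equiv \slashed{p}\, a \mod \A_{k+1} \qquad \text{for~$a \in \A_k$}\:.
\eeq

\begin{Lemma} \label{lemmatransport}
The equation~$\Lop a = f$ with prescribed values of~$a$ on a surface~$\{s=\sigma\}$ has a unique formal solution.
If~$f$ and the prescribed values have weight at least~$k$, then~$a \in \A_k$.
\end{Lemma}
\begin{proof}
Since~$p = \partial_s$ on~$\ell$, the operator~$\Lop$ is the sum of~$2 i \partial_s$, of terms which preserve the weight and contain no
$s$-derivative (such as~$y \partial_y$ and~$h \partial_y^2$), and of terms which raise the weight.
There are finitely many monomials of each weight. Proceeding by increasing weight, we thus only need to solve
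linear ordinary differential equations in~$s$.
\end{proof}

We define the spaces of {\em{beam amplitudes}} by
\[ \B_k := \{ a \in \A_k \text{ with } D_- a = 0 \} \:. \]
Every beam amplitude satisfies~$\Lop a=0$. Conversely, if~$u \in \A_k$ and~$\Lop u=0$, then~$D_+ u \in \B_k$.
By Borel's lemma, a formal series~$a$ is the Taylor series of a smooth function of~$(s,y,h)$ supported close to~$y=0$.
Multiplying this function by~$e^{-i \vartheta/h}$ gives a spinor~$v_h[a]$. By~\eqref{gauss}, it is
determined by~$a$ up to~$O(h^\infty)$, and it is an asymptotic solution if~$a \in \B_0$.
In this case we choose a step function~$\eta(s)$ which varies only close to~$s_0$. The
solution~\eqref{phidef} is then denoted by~$\phi_h[a]$ and is called a {\em{Gaussian beam}}.
Evaluating its norm on~$\scrN$ gives
\beq \label{beamnorm}
\big\| \phi_h[a] \big\| = O \big( |h|^{\frac{3}{4} + \frac{k}{2}} \big) \qquad \text{for~$a \in \B_k$}\:,
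\eeq
and the norm is bounded below by a positive multiple of~$|h|^{3/4}$ if~$a_{00}(s_0) \neq 0$.

For~$\psi \in \D$, we introduce the flux through the surface~$\{s=\sigma\}$ by
\[ \Fl_\sigma(\psi, v) = 2 \pi \int_T \spin{\psi}{\slashed{n} v}\; \delta(s-\sigma)\: d\mu \:. \]
The divergence theorem states that
\beq \label{gaussthm}
\int_{\{\sigma<s<\sigma'\}} \spin{\psi}{(\Dir-m) v}\: d\mu = \frac{i}{2 \pi}\, \big( \Fl_{\sigma'}(\psi, v) - \Fl_\sigma(\psi, v) \big) \:.
\eeq
According to~\eqref{kdual} and~\eqref{phidef}, we have~$(\psi \,|\, \phi_h[a]) = \int \eta'(\sigma)\, \Fl_\sigma(\psi, v_h[a])\, d\sigma$. It follows that
\beq \label{flux}
(\psi \,|\, \phi_h[a]) = \Fl_\sigma \big( \psi, v_h[a] \big) + O(h^\infty)\, \|\psi\| \qquad \text{for all~$\sigma \in [0,L]$} \:.
\eeq
In particular, the choice of~$\eta$ affects~$\phi_h[a]$ only by~$O(h^\infty)$.

All the above objects can be chosen to depend smoothly on the ray. The estimates of this section and the next two
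are then uniform on compact smooth families of rays and amplitudes.

\section{The Fermionic Signature Operator on Gaussian Beams}
We first solve the inhomogeneous Dirac equation with zero flux through one of the horizons.
This is the point where it matters that the boundary is null.

\begin{Lemma} \label{lemmachar}
Let~$a \in \A_k$ satisfy~$D_+ a = 2 \mu h\, a$, where~$\mu=m$ or~$\mu=0$. Then there are~$c_\pm \in \A_k$ with
\beq \label{cpm}
D_- c_\pm = a \qquad \text{and} \qquad
c_\pm \equiv \Big( \frac{1}{2}\, \slashed{n}_\pm - i \mu\, (s-s_\pm) \Big)\, a \mod \A_{k+1} \:.
\eeq
The spinors~$v_h[c_\pm]$ can be chosen such that~$\slashed{n}\, v_h[c_\pm]$ vanishes on~$\{s=s_\pm\}$.
\end{Lemma}
\begin{proof}
The assumption means that~$D_- a=0$ or~$D_+ a=0$. In both cases, $\Lop a=0$.
Let~$u \in \A_k$ be the solution of~$\Lop u = a$ which vanishes at~$s=s_\pm$, and write~$u = (s-s_\pm)\, z$ with~$z \in \A_k$.
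At~$s=s_\pm$ we have
\[ a \equiv 2 i z \mod \A_{k+1} \qquad \text{and} \qquad D_+ u = i h\, \slashed{n} z \:. \]
Moreover, $\Lop D_+ u = D_+ a = 2 \mu h\, a$. By the uniqueness in Lemma~\ref{lemmatransport}, it follows that~$D_+ u = h\, c_\pm$,
where~$c_\pm \in \A_k$ is the solution of
\[ \Lop c_\pm = 2 \mu\, a \:, \qquad c_\pm = i \slashed{n} z \quad \text{at~$s=s_\pm$} \:. \]
Hence~$D_- c_\pm = \Lop u = a$.

Let~$M$ be the matrix in brackets in~\eqref{cpm}, with~$n_\pm$ extended smoothly to~$T$.
As~$n_\pm$ is parallel, $\nabla_p M = -i \mu$ on~$\ell$. The first order operator~$h\, [\Dir^2, M]$ raises the weight. Thus
\[ \Lop (M a) = 2 i\, (\nabla_p M)\, a + h\, [\Dir^2, M]\, a \equiv 2 \mu\, a \mod \A_{k+1} \:. \]
At~$s=s_\pm$ we also have~$M a \equiv c_\pm$. Lemma~\ref{lemmatransport} now gives~$c_\pm - Ma \in \A_{k+1}$.

Finally, we write~$c_\pm = i \slashed{n} z + (s-s_\pm)\, z'$ and apply Borel's lemma to~$z$ and~$z'$ separately.
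The last claim follows because~$\slashed{n}^2=0$ on the horizon.
\end{proof}

\begin{Prp} \label{prpsymbol}
There is a linear map~$\mathbf{S} : \B_0 \rightarrow \B_0$ such that
\beq \label{Sbeam}
\Sig\, \phi_h[a] = h\, \phi_h[\mathbf{S} a] + O(h^\infty) \qquad \text{in~$\Hil$}
\eeq
and, for~$a \in \B_k$,
\beq \label{symbol}
\mathbf{S} a \equiv \frac{1}{4 \pi}\, \Big( 2 m L + i\, (\slashed{n}_- - \slashed{n}_+) \Big)\, a \mod \A_{k+1} \:.
\eeq
In particular,
\beq \label{quadratic}
(\mathbf{S} - \lambda_+)(\mathbf{S} - \lambda_-)\, \B_k \subset \B_{k+1} \qquad \text{with} \qquad
\lambda_\pm = \frac{L}{4 \pi}\, \big( 2 m \pm \kappa(\ell) \big) \:.
\eeq
\end{Prp}
\begin{proof}
We apply Lemma~\ref{lemmachar} with~$\mu=m$ and set~$\mathbf{S} a = \frac{i}{2 \pi} (c_- - c_+)$.
By~\eqref{cpm}, this is a beam amplitude which satisfies~\eqref{symbol}.
Moreover, \eqref{conj} gives~$v_h[a] = h\, (\Dir - m)\, v_h[c_-] + O(h^\infty)$. We insert this identity into~\eqref{Sv}
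and use~\eqref{gaussthm} and~\eqref{flux}. Up to errors~$O(h^\infty) \|\psi\|$, we obtain
\begin{align*}
(\psi \,|\, \Sig \phi_h[a]) &= \frac{i h}{2 \pi}\, \Big( \Fl_L \big( \psi, v_h[c_-] \big) - \Fl_0 \big( \psi, v_h[c_-] \big) \Big) \\
&= \frac{i h}{2 \pi}\: \Fl_L \big( \psi, v_h[c_-] - v_h[c_+] \big) = h\, (\psi \,|\, \phi_h[\mathbf{S} a]) \:,
\end{align*}
where in the second step we used that~$v_h[c_\pm]$ has no flux through~$\{s=s_\pm\}$. This proves~\eqref{Sbeam}.
The square of the matrix~$i (\slashed{n}_- - \slashed{n}_+)$ equals~$2 g(n_-, n_+) = L^2 \kappa^2$, which gives~\eqref{quadratic}.
\end{proof}
The first summand in~\eqref{symbol} corresponds to the proper time which a fast particle spends in~$\scrR$.
The second summand reverses the chirality and does not depend on the mass.

\section{The Wave Front Set of the FP State}
The next lemma shows that Gaussian beams detect the wave front set.

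\begin{Lemma} \label{lemmaWF}
Let~$A$ be a bounded operator on~$\Hil$, let~$x=\ell(s_0)$ be a point on a regular ray, and let~$p_0 = \mathrm{sign}(h)\, \dot{\ell}(s_0)$.
\begin{itemize}
\item[(a)] If~$(x,p_0) \notin \WF(A k_m)$, then~$A \phi_h[a] = O(h^\infty)$ for all Gaussian beams along~$\ell$.
\item[(b)] If~$A \phi_h[a] = O(h^\infty)$ for all Gaussian beams along all rays close to~$\ell$, uniformly on compact smooth families,
then~$(x,p_0) \notin \WF(A k_m)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The test function in~\eqref{phidef} can be supported arbitrarily close to~$x$.
By non-stationary phase~\cite[Theorem~7.7.1]{hormander1}, up to~$O(h^\infty)$ it is then a superposition of
localized plane waves~$e^{-i q_j x^j/h}$ with~$q$ close to~$\dot{\ell}(s_0)$. This gives the claim.

(b) Let~$f_h = e^{-i q_j x^j/h} f$, where~$f$ is supported close to~$x$ and~$q$ is close to~$\dot{\ell}(s_0)$.
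We must show that~$A k_m f_h = O(h^\infty)$, uniformly in~$q$. The Cauchy data of~$k_m f_h$ on~$\scrN$ is supported close to~$x$.
In coordinates~$y$ on~$\scrN$ and a spin frame~$(e_j)$, we expand it in coherent states,
\[ k_m f_h \big|_\scrN = \sum_j \int C_j(z)\, G_z\, e_j\: dz \:, \qquad
G_z(y) = \exp \Big( -\frac{i\, \xi \cdot (y-y')}{h} - \frac{|y-y'|^2}{2 |h|} \Big) \:. \]
Here~$z=(y', \xi)$, and the coefficients~$C_j$ are bounded by a power of~$1/|h|$.
Singularities are propagated by~$k_m$ along null geodesics by parallel transport (see~\cite{SV}).
Up to an error~$O(h^\infty)$ in~$\Hil$, we may therefore cut off~$G_z$ near~$x$ and restrict the integral to a small compact
neighborhood of the point~$z$ which corresponds to~$\ell$.

For each such~$z$, there are future-directed null covectors~$p$ and~$p'$ at~$y'$ whose restrictions to~$\scrN$ are~$\xi$ and~$-\xi$.
The ray in direction~$p$ is close to~$\ell$, and we consider beams with parameter~$h$ along it.
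Along a short segment of the ray in direction~$p'$ we make the same construction with parameter~$-h$, marking the objects by a prime.
By~\eqref{gauss}, both phase factors are equal to~$G_z$ on~$\scrN$.
Given a formal series~$u_0$ on~$\scrN$, let~$u$ and~$u'$ solve~$\Lop u = 0 = \Lop' u'$ with the values~$u_0$ on~$\scrN$.
By~\eqref{Dlead}, the map
\[ u_0 \mapsto \big( D_+ u + D'_+ u' \big) \big|_\scrN \]
is multiplication by~$\slashed{p} + \slashed{p}'$, up to terms which raise the weight. Since~$p+p'$ is timelike, this map
is invertible by a formal Neumann series. We choose~$u_0$ as the preimage of~$e_j$.
Then, up to~$O(h^\infty)$, the solution with Cauchy data~$G_z e_j$ is the sum of the Gaussian beam~$\phi_{z,j} = \phi_h[D_+ u]$
and the solution~$\phi'_{z,j}$ with Cauchy data~$v'_{-h}[D'_+ u']$. By the energy estimate, the latter solution
agrees with~$v'_{-h}[D'_+ u']$ up to~$O(h^\infty)$ in a fixed neighborhood of~$x$. Integrating over~$z$, we obtain a decomposition
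\[ k_m f_h = \Phi + \Phi' + O(h^\infty) \:, \]
and~$A \Phi = O(h^\infty)$ by assumption.

By~\eqref{kdual} and~\eqref{phidef}, the scalar products~$(\phi'_{z,j} | k_m f_h)$ and~$(\phi'_{z,j} | \phi_{\tilde{z}, \tilde{\jmath}})$
are oscillatory integrals over a small neighborhood of~$x$. Since the parameters of the two factors have opposite signs,
the gradient of the real part of the phase is close to a sum of two future-directed null covectors, and thus it does not vanish.
Hence these scalar products are~$O(h^\infty)$. It follows that
\[ \|\Phi'\|^2 = (\Phi' \,|\, k_m f_h) - (\Phi' \,|\, \Phi) + O(h^\infty) = O(h^\infty) \:, \]
which proves~(b).
\end{proof}

\begin{Thm} \label{thmray}
Let~$x$ be a point on a regular ray~$\ell$ with tangent~$p$.
\begin{itemize}
\item[(i)] If~$\kappa(\ell)<2m$, then~$(x,p) \notin Z(\WFP)$.
\item[(ii)] If~$\kappa(\ell)>2m$, then~$(x,p) \in Z(\WFP)$. Moreover, there is no neighborhood of~$x$
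in which the FP state is normal with respect to a quasi-free Hadamard state.
\item[(iii)] If~$F : \R \rightarrow [0,1]$ is a Borel function which is continuous at zero, then~$(x,p) \in Z(F(\Sig))$.
This applies in particular to the states~$W(\beta)$.
\end{itemize}
\end{Thm}
\begin{proof}
(i) Let~$E = \chi_{(-\infty, 0]}(\Sig/h)$, where~$h$ has either sign. For~$\lambda>0$, the spectral theorem and~\eqref{Sbeam} give
\[ \big\| E \phi_h[a] \big\| \leq \frac{1}{\lambda}\, \Big\| E\, \Big( \frac{\Sig}{h} - \lambda \Big)\, \phi_h[a] \Big\|
= \frac{1}{\lambda}\, \big\| E \phi_h[(\mathbf{S} - \lambda) a] \big\| + O(h^\infty) \:. \]
Both numbers~$\lambda_\pm$ are positive. We apply this inequality~$N$ times with each of them.
Using~\eqref{quadratic} and~\eqref{beamnorm}, we find that~$\|E \phi_h[a]\| = O(|h|^{N/2})$ for every~$N$.
This holds locally uniformly for the rays close to~$\ell$, because they also satisfy~$\kappa<2m$.
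Now~$\WFP \leq E$ if~$h>0$, and~$1-\WFP = E$ if~$h<0$. The claim thus follows from Lemma~\ref{lemmaWF}~(b).

(ii) The vector~$n_- - n_+$ is orthogonal to~$p$, so that the matrix~$i (\slashed{n}_- - \slashed{n}_+)$ leaves the kernel of~$\slashed{p}$ invariant.
So does~$\gamma^5$, which anti-commutes with this matrix. Hence both eigenvalues~$\pm L \kappa$ occur on the kernel.
The kernel of~$\slashed{p}$ coincides with its range. We can thus choose a beam amplitude~$a = D_+ u$ for which~$a_{00}(s_0)$
is an eigenvector with eigenvalue~$-L \kappa$. Then~$(\mathbf{S} - \lambda_-) a$ has weight at least one at~$s=s_0$,
and it lies in~$\B_1$ by Lemma~\ref{lemmatransport}. For~$h \searrow 0$, the normalized beams~$\psi_h = \phi_h[a] / \|\phi_h[a]\|$ therefore satisfy
\[ \Big\| \Big( \frac{\Sig}{h} - \lambda_- \Big)\, \psi_h \Big\| = O \big( h^{1/2} \big) \:. \]
Since~$\lambda_-<0$, it follows that~$\|\WFP \psi_h\| \rightarrow 1$. By Lemma~\ref{lemmaWF}~(a), the covector~$(x,p)$ lies in~$Z(\WFP)$.

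With a suitable step function, the annihilation operators~$\Psi_h$ of the vectors~$\psi_h$ belong to the field algebra of any given neighborhood of~$x$.
Consider the GNS representation of this algebra for a quasi-free Hadamard state, with cyclic vector~$\Omega$.
Lemma~\ref{lemmaWF}~(a) shows that~$\Psi_h \Omega \rightarrow 0$. The vectors~$\psi_h$ tend to zero weakly, so that the anti-commutators
of~$\Psi_h$ with fixed field operators tend to zero. Hence~$\Psi_h \rightarrow 0$ strongly, and the expectation of~$\Psi_h^* \Psi_h$ tends to zero in
every normal state. In the FP state it tends to one.

(iii) For both signs of~$h$, we take normalized beams~$\psi_h$ with~$a_{00}(s_0) \neq 0$.
Then~$\|\Sig \psi_h\| \rightarrow 0$ by~\eqref{Sbeam}, and therefore~$(\psi_h | F(\Sig) \psi_h) \rightarrow F(0)$.
If~$(x,p)$ were not in the defect set, Lemma~\ref{lemmaWF}~(a) would give both~$F(0)=0$ and~$F(0)=1$.
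\end{proof}

\section{Four-Dimensional Rindler Space-Time} \label{secrindler}
We now let~$\scrR = \{|t|<x\}$ be the wedge in Minkowski space with coordinates~$(t,x,y,z)$, and we
write~$t = \rho \sinh \tau$ and~$x = \rho \cosh \tau$. At time~$t$, a smooth solution of spatially compact support is supported in a ball of
radius~$|t|+C$. In~$\overline{\scrR}$, it decays together with its derivatives faster than any power of~$|t|$
(see~\cite[Theorem~7.2.1]{hormanderhyp}). As in~\cite[Lemma~4.1]{rindler}, this gives~\eqref{finite}.
It also shows that~$(\psi | \phi)$ equals the flux through either one of the horizons~$\{t = \pm x,\, x>0\}$.

We set~$\alpha = \gamma^0 \gamma^1$, $\Pi_\pm = (1 \pm \alpha)/2$ and~$\Dir_\perp = i \gamma^2 \partial_y + i \gamma^3 \partial_z$. The operators
\[ H = i \Big( x \partial_t + t \partial_x - \frac{\alpha}{2} \Big) \:, \qquad P_\perp = (i \partial_y, i \partial_z) \:, \qquad Q = i \alpha \Dir_\perp \]
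commute with~$\Dir$ and define commuting self-adjoint operators on~$\Hil$. Here~$H$ is the Rindler Hamiltonian,
and~$Q^2 = |P_\perp|^2 = -\Dir_\perp^2$. We also set~$\mt^2 = m^2 + |P_\perp|^2$.

The following formula differs from~\cite[Theorem~13.2]{rindler} in the sign of~$H$ and by an overall factor~$m/\mt$.
We therefore give an independent proof.

\begin{Lemma} \label{lemmarindler}
The fermionic signature operator is essentially self-adjoint on~$\D$, and
\beq \label{Srindler}
\Sig = \frac{2 m H + Q}{2 \pi\, \mt^2} \:.
\eeq
\end{Lemma}
\begin{proof}
Let~$\phi \in \D$ and~$N = t \partial_t + x \partial_x + \frac{1}{2}$. The Dirac equation gives
\[ (\Dir-m)\, N \phi = (m - \Dir_\perp)\, \phi \:, \qquad (\Dir-m)\, \Dir_\perp \phi = -2 \Dir_\perp\, (m - \Dir_\perp)\, \phi \:. \]
Hence~$w := (m N - \frac{1}{2} \Dir_\perp)\, \phi$ satisfies~$(\Dir-m)\, w = \mt^2 \phi$.
The flux through the horizon~$\{t=\pm x\}$ involves only the component~$\Pi_\mp w$. On this horizon,
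$t \partial_t + x \partial_x = \pm (x \partial_t + t \partial_x)$, so that
\[ \Pi_\mp\, w = \mp \frac{i}{2}\: \Pi_\mp\, (2 m H + Q)\, \phi \:. \]
Applying the divergence theorem as in~\eqref{gaussthm}, we obtain for all~$\psi \in \D$
\beq \label{Sweak}
(\mt^2 \psi \,|\, \Sig \phi) = \int_\scrR \spin{\psi}{\mt^2 \phi}\: d\mu = \frac{1}{2 \pi}\, \big( \psi \,\big|\, (2 m H + Q)\, \phi \big) \:.
\eeq
The space~$\D$ is dense and invariant under the unitary group generated by~$H$ and~$P_\perp$.
It is therefore a core for every real function~$X$ of these operators whose domain contains~$\D$.
Namely, the closure of~$\D$ in the graph norm of~$X$ is invariant under the group, hence under~$e^{itX}$, and a dense subspace of the domain
with the latter property is a core. Taking~$X=\mt^2$, we see that~$\mt^2 \D$ is dense, so that~\eqref{Sweak} implies~\eqref{Srindler} on~$\D$.
Taking~$X=H/\mt^2$ and noting that~$Q/\mt^2$ is bounded, we obtain essential self-adjointness.
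\end{proof}

\begin{Thm} \label{thmrindler}
In four-dimensional Rindler space-time, the defect set of the FP state consists of the future-directed null covectors with
\[ |p_\perp| \geq 2 m\, p_\tau \:, \]
where~$p_\perp = (p_y, p_z)$. The FP state is Hadamard precisely at the points with~$\rho > 1/(2m)$.
The states~$W(\beta)$ are not Hadamard at any point.
\end{Thm}
\begin{proof}
Consider a ray with~$k := |p_\perp| \neq 0$. After a boost, it lies in a plane~$\{x=\rho_0\}$ and has~$\dot{t}=k$.
It is regular, with~$L=2 \rho_0/k$, $n_\pm = (1, \pm 1, 0, 0)/k$ and~$p_\tau = k \rho_0$. Hence
\[ \kappa = \frac{1}{\rho_0} = \frac{|p_\perp|}{p_\tau} \:. \]
By Theorem~\ref{thmray}~(ii), and since it is closed, the defect set contains all the covectors in the statement.
Theorem~\ref{thmray}~(iii) gives the claim on~$W(\beta)$.

The remaining covectors include those with~$p_\perp=0$, whose rays are not regular. We treat them all by symmetry.
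In Rindler coordinates and a boost-invariant spin frame, we have~$H = i \partial_\tau$. Since~$H$ and~$P_\perp$ commute with~$k_m$,
\[ \Big\| \big( (H - q_\tau)^2 + |P_\perp - q_\perp|^2 \big)^N\, k_m \big( e^{-i q_j x^j} f \big) \Big\| \leq C_N \qquad \text{uniformly in~$q$}\:. \]
By~\eqref{Srindler}, the range of~$\WFP$ lies in the joint spectral subspace of the closed cone~$\{2 m H \leq |P_\perp|\}$.
If~$2 m\, p_\tau > |p_\perp|$, then for~$q$ in a conic neighborhood of~$p$, the distance of~$(q_\tau, q_\perp)$ from this cone is at least~$c\, |q|$ with~$c>0$.
Thus~$p \notin \WF(\WFP\, k_m)$. Using the opposite cone, we likewise find that~$-p \notin \WF((1-\WFP)\, k_m)$.

Finally, a null covector satisfies~$p_\tau^2 = \rho^2\, (p_\rho^2 + |p_\perp|^2)$. At a given point, the maximum of~$|p_\perp|/p_\tau$ is therefore~$1/\rho$.
\end{proof}

\section{Applications: The Static Patch and Double Cones}
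In the next two examples all rays are regular, so that no explicit knowledge of~$\Sig$ is needed.
Let~$\scrM = \{X \in \R^{1,4} \text{ with } X \cdot X = -R^2\}$ be de Sitter space-time, and let~$\scrR = \{|X^0|<X^1\}$ be the static patch.
Setting~$\rho^2 = (X^1)^2 - (X^0)^2$, the static observer through~$X$ has the acceleration~$\sqrt{\rho^{-2} - R^{-2}}$.

\begin{Corollary} \label{cords}
In the static patch, the FP state is Hadamard precisely at the points with~$\sqrt{\rho^{-2} - R^{-2}} < 2m$.
\end{Corollary}
\begin{proof}
We first verify~\eqref{finite}. In the closed slicing, the rescaled spinor~$\cosh^{3/2}(t/R)\, \Phi$ evolves unitarily on the unit sphere~$S^3$,
with a Hamiltonian which commutes with the square of the Dirac operator of~$S^3$. Its Sobolev norms are conserved, and so it is bounded.
At time~$t$, the patch covers a volume~$O(e^{-3|t|/R})$ of~$S^3$. The Schwarz inequality now gives~\eqref{finite}.
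Self-adjoint extensions exist because the anti-unitary time reversal commutes with~$\Sig$.

Light rays are straight lines in~$\R^{1,4}$ whose null tangent~$p$ is orthogonal to~$X$. In the patch, this forces~$(p^0, p^1)$ to be timelike.
After a boost, $p=(k,0,\vec{p}\,)$, and the midpoint of the ray is~$X_0 = (0, \rho_0, \vec{X}_0)$, where~$\rho_0$ is the maximum of~$\rho$ on the ray.
The ray is regular with~$L=2 \rho_0/k$, and the normalized generators at its endpoints are~$(1, \pm 1, \vec{0}\,)/k$.
A parallel vector field~$V$ with~$V \cdot p=1$ satisfies~$\dot{V} = X/R^2$. Transporting~$n_-$ to the future endpoint thus adds~$L X_0/R^2$. Hence
\[ g(n_-, n_+) = \frac{2}{k^2}\, \Big( 1 - \frac{\rho_0^2}{R^2} \Big) \qquad \text{and} \qquad \kappa = \sqrt{\rho_0^{-2} - R^{-2}} \:. \]
The smallest value of~$\rho_0$ among the rays through a given point is the value of~$\rho$ at this point.
Now apply Theorem~\ref{thmray}, using that the points at which the state is Hadamard form an open set.
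\end{proof}

\begin{Corollary}
In the double cone~$\{|t| + r < R\}$ of Minkowski space, where~$r=|\vec{x}|$, the FP state is Hadamard precisely at the points with
\[ r^2 < m^2\, \big( R^2 - (t+r)^2 \big) \big( R^2 - (t-r)^2 \big) \:. \]
\end{Corollary}
\begin{proof}
After a rotation, a ray lies on the line~$s \mapsto (t_0+s, b, 0, s)$ with~$b \geq 0$. Setting~$A_\pm = R \mp t_0$,
it meets the horizons at~$s = \pm (A_\pm^2 - b^2)/(2 A_\pm)$. Modulo~$p$, the normalized generators are~$n_\pm \equiv (1, \mp b/A_\pm, 0, 0)$. Thus
\[ L = \frac{R\, (R^2 - t_0^2 - b^2)}{R^2-t_0^2} \:, \qquad L \kappa = \frac{2 R b}{R^2-t_0^2} \:, \qquad \kappa = \frac{2 b}{R^2 - t_0^2 - b^2} \:. \]
The rays through a point~$(t, \vec{x})$ have~$b = r \sin \theta$ and~$t_0 = t - r \cos \theta$. The maximum of~$\kappa$ over~$\theta$ is
\[ \frac{2 r}{\sqrt{(R^2 - t^2 - r^2)^2 - 4 t^2 r^2}} \:, \]
which is strictly increasing in~$r$. We conclude as in the previous proof.
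\end{proof}

\section{The Helicity-Averaged Signature Operator}
The term in~\eqref{symbol} which destroys the Hadamard property anti-commutes with~$\gamma^5$.
Since~$m>0$, the matrix~$\gamma^5$ does not act on solutions. But it does act on their traces on a horizon.
We define the {\em{helicity operators}}~$\Gamma_\pm$ of the two horizons as the fluxes of the axial current,
\beq \label{Gdef}
(\psi \,|\, \Gamma_\pm \phi) = 2 \pi \int_{\partial_\pm \scrR} \spin{\psi}{\gamma^j \gamma^5 \phi}\: d\Sigma_j \qquad \text{for~$\psi, \phi \in \D$}\:,
\eeq
where~$d\Sigma_j$ is the future-directed surface element.

These operators are self-adjoint contractions. Indeed, the form~$\spin{.}{\gamma^j \,.}\, d\Sigma_j$ is positive semi-definite,
and~$\gamma^5$ is a symmetric involution for it. Moreover, $\partial_+ \scrR$ lies in the achronal set~$\partial I^-(\scrR)$.
Every compact subset~$K$ of it is thus contained in the Lipschitz Cauchy surface~$\partial I^-(K \cup \scrN)$, where~$\scrN$ is a Cauchy surface
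in the past of~$K$. By current conservation, the flux of~$\psi$ through~$\partial_+ \scrR$ is at most~$\|\psi\|^2$. The past horizon is treated similarly.

\begin{Def}
The {\bf{helicity-averaged signature operator}} is
\[ \Sav := \frac{1}{2}\, \Sig + \frac{1}{4}\, \big( \Gamma_+ \Sig\, \Gamma_+ + \Gamma_- \Sig\, \Gamma_- \big) \:. \]
\end{Def} \noindent
This definition involves no time function, cutoff or reference state. We use it if~$\scrR$ is relatively compact, so that~$\Sig$ is bounded,
and in Rindler space-time, where~$\Gamma_\pm$ will be seen to preserve the domain of~$\Sig$.

\begin{Thm} \label{thmav}
Let~$\scrR$ be relatively compact. Then no covector tangent to a regular ray lies in the defect set of~$\chi_{(-\infty, 0)}(\Sav)$.
If all rays are regular, this projection thus defines a pure Hadamard state, for every~$m>0$.
This holds in particular for all small double cones in an arbitrary globally hyperbolic space-time.
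\end{Thm}
\begin{proof}
Let~$a \in \B_k$. Then~$D_+ \gamma^5 a = -\gamma^5 D_- a = 0$, and hence~$D_- \gamma^5 a = -2 m h\, \gamma^5 a$.
We apply Lemma~\ref{lemmachar} with~$\mu=0$ to~$\gamma^5 a$. With the resulting~$c_\pm \in \A_k$, we set
\[ \mathbf{G}_\pm\, a := \gamma^5 a + 2 m h\, c_\pm \in \B_k \:. \]
By Lemma~\ref{lemmaexact}, we have~$\phi_h[a] = v_h[a] + O(h^\infty)$ uniformly on~$\overline{\scrR}$.
The horizons have finite area, being relatively compact parts of Lipschitz hypersurfaces.
We estimate the error in~\eqref{Gdef} with the Schwarz inequality and use~\eqref{flux}, noting that~$v_h[c_\pm]$ has no flux through~$\{s=s_\pm\}$.
Up to terms~$O(h^\infty) \|\psi\|$, this gives
\[ (\psi \,|\, \Gamma_\pm \phi_h[a]) = \Fl_{s_\pm} \big( \psi, \gamma^5 v_h[a] \big)
= \Fl_{s_\pm} \big( \psi, v_h[\mathbf{G}_\pm a] \big) = (\psi \,|\, \phi_h[\mathbf{G}_\pm a]) \:. \]
Together with Proposition~\ref{prpsymbol}, it follows that~$\Sav\, \phi_h[a] = h\, \phi_h[\mathbf{S}_{\mathrm{av}} a] + O(h^\infty)$, where
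\[ \mathbf{S}_{\mathrm{av}} = \frac{1}{2}\, \mathbf{S} + \frac{1}{4}\, \big( \mathbf{G}_+ \mathbf{S}\, \mathbf{G}_+ + \mathbf{G}_- \mathbf{S}\, \mathbf{G}_- \big) \:. \]
Since~$\mathbf{G}_\pm a \equiv \gamma^5 a$ modulo~$\A_{k+1}$, the second summand in~\eqref{symbol} cancels, and
\[ \Big( \mathbf{S}_{\mathrm{av}} - \frac{m L}{2 \pi} \Big)\, \B_k \subset \B_{k+1} \:. \]
The number~$mL/(2 \pi)$ is positive for every regular ray. The proof of Theorem~\ref{thmray}~(i) therefore applies, with~$\lambda_\pm$ replaced by this number.
\end{proof}

We finally return to Rindler space-time. The next theorem shows that the two-dimensional results of~\cite[Section~11]{rindler}
carry over to four dimensions once the operator is averaged.

\begin{Thm} \label{thmunruh}
In four-dimensional Rindler space-time,
\[ \Sav = \frac{m H}{\pi\, \mt^2} \qquad \text{and} \qquad (\Gamma_+ - \Gamma_-)^2 = \frac{4 m^2}{\mt^2} \:. \]
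Hence~$\chi_{(-\infty, 0)}(\Sav)$ defines the Fulling-Rindler vacuum, and
\[ W = \Big( 1 + \exp \big( 4 \pi m \beta\: (\Gamma_+ - \Gamma_-)^{-2}\, \Sav \big) \Big)^{-1} = \frac{1}{1+e^{\beta H}} \]
is the thermal state of temperature~$1/\beta$. For~$\beta = 2 \pi$, it is the Unruh state.
\end{Thm}
\begin{proof}
We use the notation of Section~\ref{secrindler}. The operator~$V = (m + \Dir_\perp)/\mt$ is a unitary Fourier multiplier in the variables~$y$ and~$z$.
It commutes with~$\alpha$ and satisfies~$\gamma^0 V = V^{-1} \gamma^0$ and~$\gamma^5 V = V^{-1} \gamma^5$. The Dirac equation reads
\[ i \partial_t \phi = -i \alpha\, \partial_x \phi + \mt\, V \gamma^0 \phi \:. \]
By these relations, the operators
\[ G_\pm := \big( \Pi_\mp - \Pi_\pm V^2 \big)\, \gamma^5 \]
have square one and commute with~$\alpha$ and~$V \gamma^0$. They do not act on the variables~$t$ and~$x$.
Hence they are unitary involutions of~$\Hil$ which commute with~$H$ and~$P_\perp$. They anti-commute with~$Q$.

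The map which takes~$\phi$ to the trace of~$\Pi_\mp \phi$ on the horizon~$\{t=\pm x\}$ extends from~$\D$ to an isometry on~$\Hil$.
Since~$\Pi_\mp G_\pm = \gamma^5\, \Pi_\mp$, comparison with~\eqref{Gdef} shows that~$\Gamma_\pm = G_\pm$.
The formula for~$\Sav$ now follows from~\eqref{Srindler}. Finally, $\Gamma_+ - \Gamma_- = -\alpha\, (1+V^2)\, \gamma^5$, and thus
\[ (\Gamma_+ - \Gamma_-)^2 = (1+V^2)(1+V^{-2}) = \big( V + V^{-1} \big)^2 = \frac{4 m^2}{\mt^2} \:. \qedhere \]
\end{proof}

\end{document}
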